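\documentclass{article}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}
\newtheorem{result}{Result}
\newtheorem{question}{Question}

\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\XOR}{\mathrm{XOR}}
\newcommand{\MAJ}{\mathrm{MAJ}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pmo}{\{-1,1\}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Composition of Approximate Degree\\ for Small Error and for Unequal Inner Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
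Pednekar and Podder recently proved that $\adeg(f\circ g)=\Theta(\adeg(f)\,\adeg(g))$ for all total Boolean functions. Their theorem assumes constant error and a single inner function. We determine what happens when either assumption is dropped. For every $0\le\epsilon\le 1/3$, we show that
\[
\deg_\epsilon(f\circ g)=\Theta\bigl(\deg_\epsilon(f)\,\deg_\delta(g)\bigr),
\qquad \delta=\min\bigl\{1/3,\ \epsilon^{1/\deg_\epsilon(f)}\bigr\}.
\]
For $L$ different inner functions, we show that
\[
\Omega\bigl(\adeg_w(f)/L\bigr)\le \adeg\bigl(f\circ(g_1,\dots,g_n)\bigr)\le O\bigl(\adeg_w(f)\log(2L)\bigr),
\]
where $\adeg_w$ is the approximate degree in which the $i$th variable has weight $\adeg(g_i)$.

We also construct total functions showing that both factors, $L$ and $\log L$, are optimal. Thus, unlike quantum query complexity, approximate degree does not compose with costs.
\end{abstract}

\tableofcontents
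\newpage

\section{Introduction}

The $\epsilon$-approximate degree $\deg_\epsilon(f)$ of a Boolean function $f$ is the least degree of a real polynomial that stays within $\epsilon$ of $f$ on every input. Its constant-error version $\adeg(f)$ goes back to~\cite{NS94,Pat92} and bounds quantum query complexity from below~\cite{BBC01}. A basic problem is to understand its behavior under block composition.

Sherstov~\cite{SheRobust} proved that $\adeg(f\circ g)=O(\adeg(f)\adeg(g))$. A matching lower bound was obtained for outer functions of linear approximate degree~\cite{SheDP}, for $\AND\circ\OR$~\cite{BT15,SheAndOr}, and for the outer function $\OR$~\cite{BBGK18}. Further classes of functions were treated, in some cases up to logarithmic factors, in~\cite{BBGK18,CKM23,CKM24,CMR26}. Pednekar and Podder~\cite{PP26} then proved the lower bound for all total functions, which gives
\begin{equation}\label{eq:PP}
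\adeg(f\circ g)=\Theta\bigl(\adeg(f)\,\adeg(g)\bigr).
\end{equation}

Equation~\eqref{eq:PP} is restricted in two ways. The first is that the error is constant. Smaller errors arise in the study of small-error quantum algorithms and of QMA~\cite{BCWZ99,ST19}. Degree is also multiplicative at error zero~\cite{Tal13}, but not between the two extremes: at error $2^{-n}$, the function $\OR_n$ has degree $\Theta(n)$, while $\OR_n\circ\OR_n$ has degree $\Theta(n^{3/2})$~\cite{BCWZ99}.

\begin{question}\label{q:error}
What is $\deg_\epsilon(f\circ g)$, up to an absolute constant factor, for $0\le\epsilon\le1/3$?
\end{question}

The second restriction is that all blocks use the same inner function. For a tuple $\g=(g_1,\dots,g_n)$, the natural replacement for the product in~\eqref{eq:PP} is the weighted approximate degree $\adeg_w(f)$, in which the $i$th variable counts $w_i$ towards the degree. Sherstov~\cite{SheHalfspaces} used this measure to prove lower bounds for such compositions, with weights given by large-error degrees of the $g_i$.

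\begin{question}\label{q:costs}
Is $\adeg(f\circ\g)=\Theta(\adeg_w(f))$ for the weights $w_i=\adeg(g_i)$?
\end{question}

Equivalently, do $f$ and the numbers $\adeg(g_i)$ determine $\adeg(f\circ\g)$ up to a constant factor? This is true when $f$ is $\OR$~\cite{BBGK18}. The corresponding statement for bounded-error quantum query complexity is true for every $f$, by the adversary bound with costs~\cite{HLS07,Rei09,Rei11}.

We answer both questions. Each of our first two results contains~\eqref{eq:PP} as a special case.

\begin{result}[Theorem~\ref{thm:error}]
Let $f,g$ be non-constant total Boolean functions and $0\le\epsilon\le1/3$. Then
\[
\deg_\epsilon(f\circ g)=\Theta\bigl(\deg_\epsilon(f)\deg_\delta(g)\bigr),\qquad
\delta=\min\bigl\{1/3,\ \epsilon^{1/\deg_\epsilon(f)}\bigr\}.
\]
\end{result}

No formula of this kind extends to the trivial error threshold. The functions $\AND$ and $\OR$ have equal degrees at every error, but $\OR\circ\OR$ has threshold degree one and $\OR\circ\AND$ has unbounded threshold degree~\cite{MP69}.

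\begin{result}[Theorem~\ref{thm:costs}]\label{res:costs}
Let $f,g_1,\dots,g_n$ be non-constant total Boolean functions and $w_i=\adeg(g_i)$. Suppose that $\lfloor\log_2w_i\rfloor$ takes at most $L$ values, as happens when there are at most $L$ different inner functions. Then
\[
\Omega\bigl(\adeg_w(f)/L\bigr)\le\adeg(f\circ\g)\le O\bigl(\adeg_w(f)\log(2L)\bigr).
\]
\end{result}

Our third result shows that Question~\ref{q:costs} has a negative answer in both directions, and that Result~\ref{res:costs} has the optimal dependence on $L$.

\begin{result}[Theorem~\ref{thm:counter}]
There are total Boolean functions, with at most $L$ different inner functions, for which $\adeg(f\circ\g)=O(\adeg_w(f)/L)$. There are others for which $\adeg(f\circ\g)=\Omega(\adeg_w(f)\log L)$.
\end{result}

These examples are very large in terms of $L$. We do not determine the worst loss as a function of the number of variables.

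\subsection{Overview of Proof Techniques}

\subsubsection{Proof Techniques for the Composition Theorems}

We group the variables of $f$ into classes of comparable weight. Both bounds come from truncating one power series per class and writing the error as a contour integral.

For the lower bounds, we average an approximation of $f\circ\g$ over the distributions of Pednekar and Podder~\cite{PP26} and discard the high-degree terms in each class. With one class, this is their argument with different parameters, and it works down to error $4^{-\deg_\epsilon(f)}$. Below that error, a tensor power of a dual witness for $g$ suffices.

For the upper bounds, we follow the idea of Sherstov~\cite{SheRobust} of expanding each inner function in a rapidly convergent series and truncating products of these series. A monomial with $r$ variables in a class is truncated at order $\ell r+K$ in that class. The part $\ell r$ is proportional to what the monomial uses, whereas $K$ is paid in all $L$ classes. Taking $\ell$ of order $\log L$ lets us reduce $K$ by a factor of $L$.

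\subsubsection{Proof Techniques for the Counter-Examples}

Both examples use a universal outer function. Its input is a point $z$ together with a description of a polynomial $Q$ of low weighted degree, and its output is the value at $z$ of the Boolean function that $Q$ represents. It is easy to approximate whenever we can afford to evaluate $Q$.

To show that it is hard otherwise, we differentiate a supposed approximation with respect to $Q$. This gives a linear functional $\Lambda$ with $\Lambda(1)>1/2$ that vanishes on all monomials of large weighted degree. For each class we construct a polynomial $\Psi_j$ that is close to $1$ on the relevant inputs but has no low-degree monomials, so that $\Lambda(\Psi_1\cdots\Psi_L)=0$. We then remove the factors one at a time. Removing $\Psi_j$ causes an error that is magnified by a large number depending on the earlier classes. Since the weights may be unequal, we can make class $j$ so large that the magnified error is still negligible.

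This construction needs a promise on $Q$. As with cheat sheets~\cite{ABK16}, we make the function total by including a proof of the promise in its input. Our proof must reveal nothing to low-degree polynomials, in the spirit of zero-knowledge PCPs~\cite{KPT97} and private circuits~\cite{ISW03}. We build it from Shamir sharing~\cite{Sha79}, multiplication of shares~\cite{BGW88}, and Tseitin's parity constraints on a graph~\cite{Tse68}.

\section{Preliminaries}

\subsection{Notations}

Boolean functions are total and map $\pmo^n$ to $\pmo$. Using the values $\{0,1\}$ instead halves all errors, which by Fact~\ref{fact:reduction} affects none of our theorems. We write $\XOR_m$ for the product of $m$ signs and, for odd $m$, $\MAJ_m$ for the sign of their sum.

A real function $p$ on the cube is identified with its multilinear polynomial, and $\|p\|$ is its largest absolute value on the cube. For $u\in[-1,1]^n$, the value $p(u)$ is the expectation of $p$ at independent signs with means $u_i$, so $|p(u)|\le\|p\|$. We write $x_A=\prod_{i\in A}x_i$ and $\ii=\sqrt{-1}$. Implied constants are absolute unless stated otherwise.

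\subsection{Definitions}

\begin{definition}[Approximate degree and weighted degree]
The quantity $\deg_\epsilon(f)$ is the least degree of a polynomial $p$ with $\|p-f\|\le\epsilon$, and $\adeg(f)=\deg_{1/3}(f)$. For positive weights $w=(w_1,\dots,w_n)$, the $w$-degree of $p$ is the maximum of $\sum_{i\in A}w_i$ over its monomials $x_A$. The least $w$-degree of a polynomial $p$ with $\|p-f\|\le1/3$ is denoted by $\adeg_w(f)$.
\end{definition}

\begin{definition}[Composition]
For $\g=(g_1,\dots,g_n)$ and disjoint blocks of variables $x_1,\dots,x_n$, let $(f\circ\g)(x)=f(g_1(x_1),\dots,g_n(x_n))$. We write $f\circ g$ when all $g_i$ equal $g$.
\end{definition}

\begin{definition}[Indistinguishability, see~\cite{BIVW16}]
Two distributions on a cube agree below degree $v$ if they give the same expectation to every polynomial of degree less than $v$.
\end{definition}

\subsection{Basic Lemmas}

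We use the bounds $\adeg(\AND_n)=O(\sqrt n)$~\cite{NS94} and $\adeg(\MAJ_n)=\Omega(n)$~\cite{Pat92}, and four standard facts.

\begin{fact}[Error reduction]\label{fact:reduction}
For $0<\epsilon\le2/3$ and $t\ge1$, we have $\deg_{\epsilon^t}(f)=O(t\deg_\epsilon(f))$. The same holds with weights.
\end{fact}
\begin{proof}
If $\|p-f\|\le\epsilon$, a sign with mean $p(x)/(1+\epsilon)$ differs from $f(x)$ with probability at most $\epsilon/(1+\epsilon)$. The majority of $N$ independent such signs is wrong with probability at most $(4\epsilon/(1+\epsilon)^2)^{N/2}=\epsilon^{\Omega(N)}$. Its expectation is a polynomial of degree $N$ in $p(x)$.
\end{proof}

\begin{fact}[Dual witness, see~\cite{BT22}]\label{fact:dual}
We have $\deg_\epsilon(g)\ge d$ if and only if some $\psi$ with $\sum_x|\psi(x)|=1$ is orthogonal to all polynomials of degree less than $d$ and satisfies $\langle\psi,g\rangle=\sum_x\psi(x)g(x)>\epsilon$.
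\end{fact}

\begin{fact}[Averaging]\label{fact:avg}
For each $i$, let $\lambda_{i,1}$ and $\lambda_{i,-1}$ agree below degree $v_i$. If the blocks are drawn independently from $\lambda_{i,\sigma_i}$, the expectation of a polynomial of degree $D$ has $v$-degree at most $D$ in $\sigma\in\pmo^n$. In particular, for integer weights,
\[
\adeg\bigl(f\circ(\XOR_{w_1},\dots,\XOR_{w_n})\bigr)=\adeg_w(f).
\]
\end{fact}
\begin{proof}
The expectation of a monomial is a product over blocks. Its $i$th factor depends on $\sigma_i$ only if the monomial has at least $v_i$ variables in block $i$. The uniform distributions on the two level sets of $\XOR_m$ agree below degree $m$, which gives one inequality in the last statement. Substitution gives the other.
\end{proof}

\begin{fact}[Growth of trigonometric polynomials]\label{fact:growth}
Let $T(\theta)=\sum_{\|a\|_1\le N}c_ae^{\ii\langle a,\theta\rangle}$ be a trigonometric polynomial of total frequency at most $N$, with $|T|\le2$ on $\mathbb R^n$. Then $|T(\theta)|\le2\exp(N\max_i|\theta_i|)$ on $\mathbb C^n$.
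\end{fact}
\begin{proof}
For real vectors $\alpha,\beta$, the function $s\mapsto T(\alpha+s\beta)$ has exponential type at most $N\|\beta\|_\infty$ and is bounded by $2$ on the real line. By the Phragm\'en--Lindel\"of principle~\cite[Chapter~6]{Boas}, its modulus at $s=\ii$ is at most $2e^{N\|\beta\|_\infty}$.
\end{proof}

The next three lemmas are proved in Appendix~\ref{app:prelim}. The first is the central construction of~\cite{PP26}.

\begin{lemma}[Pednekar and Podder]\label{lem:PP}
For every non-constant $g$ there are a number $\kappa\ge\adeg(g)/3$ and distributions $\rho_\theta$, $\theta\in\mathbb R$, on the inputs of $g$ with two properties. For every polynomial $q$, the expectation $\E_{\rho_\theta}q$ is a trigonometric polynomial in $\theta$ of frequency at most $\deg q$. For $z\in\pmo$, the function $\rho_0+z\rho_0'/\kappa$ is a distribution supported on $g^{-1}(z)$, where the prime denotes differentiation in $\theta$.
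\end{lemma}

In the other two lemmas, $[n]$ is partitioned into classes $I_1,\dots,I_L$, the numbers $K_1,\dots,K_L$ are positive integers, the $g_i$ are non-constant, and $\epsilon\le1$.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $\adeg(g_i)\ge W_j>0$ for $i\in I_j$, let $D=\deg_\epsilon(f\circ\g)$, and let $R\ge3$. There is a polynomial $p$, of degree less than $K_j$ in class $j$ for every $j$, such that
\[
\|p-f\|\le\epsilon+2\Bigl(\prod_j(1+\eta_j)-1\Bigr),\qquad \eta_j=\tfrac32R^{-K_j}e^{6RD/W_j}.
\]
\end{lemma}

\begin{lemma}[Substitution]\label{lem:subst}
Let $0<\delta\le1/3$ and $\deg_\delta(g_i)\le2W_j$ for $i\in I_j$. Let $p$ have degree at most $N_j$ in class $j$ for every $j$, with $\|p-f\|\le\epsilon$. For every integer $\ell\ge1$ there is a polynomial $Q$ such that
\[
\|Q-f\circ\g\|\le\epsilon+2\Bigl(\prod_j(1+\eta_j)-1\Bigr),\qquad \eta_j=\tfrac32\delta^{K_j}e^{6\delta^\ell N_j},
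\]
and $\deg Q=O\bigl(\max_A\sum_jW_j(\ell|A\cap I_j|+K_j)\bigr)$, where $z_A$ ranges over the monomials of $p$.
\end{lemma}

\section{Warm up: One Inner Function at Every Error up to 1/3}

\begin{theorem}[Composition with small error]\label{thm:error}
Let $f,g$ be non-constant Boolean functions and $0\le\epsilon\le1/3$. Put $d=\deg_\epsilon(f)$ and $\delta=\min\{1/3,\epsilon^{1/d}\}$. Then
\[
\deg_\epsilon(f\circ g)=\Theta\bigl(d\,\deg_\delta(g)\bigr).
\]
\end{theorem}
\begin{proof}
For fixed $f,g$ and sufficiently small $\epsilon>0$, all three degrees equal the exact degrees. We may therefore assume that $\epsilon>0$.

For the upper bound, apply Lemma~\ref{lem:subst} with one class, $W_1=\deg_\delta(g)$, $N_1=d$, $\ell=1$ and $K_1=5d$. Since $\delta\le1/3$ and $\delta^d\le\epsilon$,
\[
\eta_1\le\tfrac32\delta^{5d}e^{2d}\le\tfrac32\delta^{3d}\le\epsilon/6.
\]
Thus $\deg_{2\epsilon}(f\circ g)=O(d\deg_\delta(g))$. As $(2\epsilon)^3\le\epsilon$, Fact~\ref{fact:reduction} gives the upper bound.

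For the lower bound, it suffices by Fact~\ref{fact:reduction} to bound $D=\deg_{\epsilon^2}(f\circ g)$. Suppose first that $\epsilon\ge4^{-d}$. Then $\delta\ge1/4$, so $\deg_\delta(g)=O(\adeg(g))$. Apply Lemma~\ref{lem:trunc} with error $\epsilon^2$, one class, $W_1=\adeg(g)$, $K_1=d$ and $R=64$. The resulting polynomial has degree less than $d$, so its error exceeds $\epsilon$. Hence
\[
3\cdot64^{-d}e^{384D/W_1}>\epsilon-\epsilon^2\ge\tfrac23\,4^{-d}.
\]
This gives $e^{384D/W_1}>2^d$, and so $D=\Omega(d\,\adeg(g))$.

Now suppose that $\epsilon<4^{-d}$, so that $\delta^d=\epsilon$. As $\deg f\ge d$, some set $A$ of $d$ variables is contained in a monomial of $f$. The mixed partial derivative of $f$ in these variables is a nonzero multilinear polynomial in the others. We can therefore fix the others so that the restriction $f'$ has a nonzero coefficient $c$ at $z_A$. Since $f'$ is Boolean, $|c|\ge2^{-d}$.

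Let $\psi$ be a dual witness for $\deg_\delta(g)\ge1$. Then $\psi^{\otimes d}$ is orthogonal to all polynomials of degree less than $d\deg_\delta(g)$. Since $\psi$ is orthogonal to constants,
\[
|\langle\psi^{\otimes d},f'\circ g\rangle|=|c|\,\langle\psi,g\rangle^d>2^{-d}\epsilon>\epsilon^2.
\]
The function $f'\circ g$ is a restriction of $f\circ g$, so $D\ge d\deg_\delta(g)$.
\end{proof}

\section{Bounds for Unequal Inner Functions}

\begin{theorem}[Composition with costs]\label{thm:costs}
Let $f,g_1,\dots,g_n$ be non-constant Boolean functions and $w_i=\adeg(g_i)$. If $\lfloor\log_2w_i\rfloor$ takes at most $L$ values, then
\[
\Omega\bigl(\adeg_w(f)/L\bigr)\le\adeg(f\circ\g)\le O\bigl(\adeg_w(f)\log(2L)\bigr).
\]
\end{theorem}
\begin{proof}
We may assume that $f$ depends on all its variables and that exactly $L$ values occur. Choose powers of two $W_1>\dots>W_L$ and classes $I_j$ with $W_j\le w_i<2W_j$ for $i\in I_j$. Put $\Delta=\adeg_w(f)$ and $D=\deg_{1/10}(f\circ\g)=\Theta(\adeg(f\circ\g))$.

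Every approximation of $f$ involves every variable, and each $g_i$ is, up to sign, a restriction of $f\circ\g$. Thus $W_1\le\min\{\Delta,D\}$. Since $W_j\le2^{1-j}W_1$,
\begin{equation}\label{eq:geom}
\sum_j(j+4)W_j\le12\min\{\Delta,D\}.
\end{equation}
In both applications below we will have $\eta_j\le\frac32\,3^{-j-3}$, and therefore
\[
2\Bigl(\prod_j(1+\eta_j)-1\Bigr)\le2(e^{1/36}-1)<1/10.
\]

For the lower bound, apply Lemma~\ref{lem:trunc} with $R=3$ and $K_j=\lceil18D/W_j\rceil+j+3$. We obtain an approximation of $f$ with error at most $1/5$. By~\eqref{eq:geom},
\[
\Delta\le\sum_j2W_jK_j\le36LD+24D.
\]

For the upper bound, let $p$ approximate $f$ within $1/3$ with $w$-degree $\Delta$. Its degree in class $j$ is at most $N_j=\Delta/W_j$. Apply Lemma~\ref{lem:subst} with
\[
\delta=1/3,\qquad\ell=\lceil\log_3(6L)\rceil,\qquad K_j=\lceil N_j/L\rceil+j+3.
\]
Here $6\delta^\ell\le1/L$, so $\eta_j$ obeys the stated bound. We obtain an approximation of $f\circ\g$ with error less than $1/2$. By~\eqref{eq:geom}, $\sum_jW_jK_j\le13\Delta$, so its degree is $O(\ell\Delta)$. Fact~\ref{fact:reduction} completes the proof.
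\end{proof}

\section{Counter-Examples for Composition with Costs}

The lemmas of this section are proved in Appendix~\ref{app:counter}. The first gives a promise version of the outer function. In it, $\sigma\in\pmo^n$, and $y=(y_1,\dots,y_n)$ consists of blocks $y_i\in\pmo^m$. Given classes $I_j$ and integers $t_j$, the weight function $\omega$ assigns $1/t_j$ to $\sigma_i$ and to every bit of $y_i$, for $i\in I_j$.

\begin{lemma}[A hard promise problem]\label{lem:promise}
Let $L\ge3$ be odd and let $(m,\gamma)$ be either $(L,1)$ or $(1,2/L)$. There are positive integers $t_1,\dots,t_L$, a partition $[n]=I_1\cup\dots\cup I_L$, a nonempty set $Z\subseteq\pmo^M$, and functions $F_b:\pmo^n\to\{0,1\}$ for $b\in Z$, with the following properties.
\begin{enumerate}
\item[(a)] Some polynomial $Q_b(y)$, linear in $b$ and of $\omega$-degree $O(L)$ in $y$, satisfies $\|Q_b-F_b\circ\MAJ_m\|\le1/4$ for all $b\in Z$.
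\item[(b)] No polynomial $S(b,\sigma)$, of degree at most $L$ in $b$ and $\omega$-degree at most $L/2$ in $\sigma$, satisfies $|S(b,\sigma)-F_b(\gamma\sigma)|\le1/6$ for all $b\in Z$ and $\sigma\in\pmo^n$.
\end{enumerate}
\end{lemma}

The second lemma encodes a string so that checking an arbitrary promise on it costs no more than reading one of its bits.

\begin{lemma}[Removing a promise]\label{lem:encode}
Let $Z\subseteq\pmo^M$ be nonempty and $\eta>0$. There are an integer $k\ge1$, a set $\widehat Z\subseteq\pmo^{\widehat M}$, and a map $a\mapsto b(a)$ from $\pmo^{\widehat M}$ to $\pmo^M$ with the following properties.
\begin{enumerate}
\item[(a)] Each coordinate of $b(a)$ is a product of $k$ bits of $a$, and $b(\widehat Z)=Z$.
\item[(b)] Some polynomial $V$ of degree at most $k$ satisfies $\|V-\mathbf 1_{\widehat Z}\|\le\eta$.
\item[(c)] There are distributions $\mu_b$ on $\{a\in\widehat Z:b(a)=b\}$, for $b\in Z$, such that for every polynomial $q$, the function $b\mapsto\E_{\mu_b}q$ agrees on $Z$ with a polynomial of degree at most $(\deg q)/k$.
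\end{enumerate}
\end{lemma}

The third lemma supplies an inner function for which error reduction is as expensive as possible.

\begin{lemma}\label{lem:inner}
There is an absolute constant $c'>0$ such that for every $L\ge44$ there are a non-constant Boolean function $h$ and distributions $\lambda_1,\lambda_{-1}$ that agree below degree $c'\,\adeg(h)\log L$ and satisfy $\E_{\lambda_{\pm1}}h=\pm2/L$.
\end{lemma}

\begin{theorem}[Both losses are necessary]\label{thm:counter}
Let $L\ge45$ be odd. For each of the following statements there are non-constant total Boolean functions $f,g_1,g_2,\dots$, with at most $L+1$ different functions among the $g_i$, that satisfy it for the weights $w_i=\adeg(g_i)$:
\[
\text{\rm(i)}\quad\adeg(f\circ\g)=O\bigl(\adeg_w(f)/L\bigr),\qquad\qquad
\text{\rm(ii)}\quad\adeg(f\circ\g)=\Omega\bigl(\adeg_w(f)\log L\bigr).
\]
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:promise}, with $(m,\gamma)=(L,1)$ for (i) and $(m,\gamma)=(1,2/L)$ for (ii). Apply Lemma~\ref{lem:encode} to $Z$, with $\eta$ so small that $\eta\|Q_b\|\le1/12$ for every $b\in\pmo^M$. Define the total function
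\[
f(a,z)=\begin{cases}2F_{b(a)}(z)-1,&a\in\widehat Z,\\-1,&a\notin\widehat Z.\end{cases}
\]
It has two properties.
\begin{enumerate}
\item[(A)] The polynomial $2V(a)Q_{b(a)}(y)-1$ is within $2(1/4+1/12)=2/3$ of $f(a,\MAJ_m(y_1),\dots,\MAJ_m(y_n))$ on all inputs. It has degree at most $2k$ in $a$ and $\omega$-degree $O(L)$ in $y$.
\item[(B)] If $|p(a,\sigma)-f(a,\gamma\sigma)|\le1/3$ for all Boolean $a,\sigma$, then $p$ has degree more than $kL$ in $a$ or $\omega$-degree more than $L/2$ in $\sigma$. Otherwise, averaging $(p+1)/2$ over $a\sim\mu_b$ would contradict Lemma~\ref{lem:promise}(b).
\end{enumerate}
In particular, $f$ is non-constant. Put $T=t_1\cdots t_L$.

For (i), substitute $\XOR_{LT}$ for each bit of $a$, and $\MAJ_L\circ\XOR_{kT/t_j}$ for each $z_i$ with $i\in I_j$. Substituting the parities into (A) and reducing the error gives
\[
\adeg(f\circ\g)=O(kLT).
\]
By Fact~\ref{fact:avg}, the bits of $a$ have weight $LT$, and $z_i$ has weight at least $cLkT/t_j$, where $c>0$ is an absolute constant with $\adeg(\MAJ_L)\ge cL$. As $\gamma=1$, property (B) gives
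\[
\adeg_w(f)\ge\min\{kL\cdot LT,\ (L/2)\cdot cLkT\}=\Omega(kL^2T).
\]

For (ii), take $h$ from Lemma~\ref{lem:inner} and put $d=\adeg(h)$. Substitute $\XOR_{dLT}$ for each bit of $a$, and $h\circ\XOR_{kT/t_j}$ for each $z_i$ with $i\in I_j$. The weights are $dLT$ and $dkT/t_j$. As $m=1$, property (A) and error reduction give
\[
\adeg_w(f)=O(dkLT).
\]
Given $a$ and $\sigma$, sample the blocks independently as follows. A block belonging to a bit of $a$ is uniform with that parity. For the block of $z_i$, draw an input of $h$ from $\lambda_{\sigma_i}$ and then uniform strings with those parities. By Fact~\ref{fact:avg}, the two possible distributions of this block agree below degree $c'd(\log L)kT/t_j$.

The expectation of $f\circ\g$ is $f(a,2\sigma/L)$. Thus, by Fact~\ref{fact:avg}, an approximation of $f\circ\g$ of degree $D$ averages to a polynomial $p$ as in (B), of degree at most $D/(dLT)$ in $a$ and $\omega$-degree at most $D/(c'dkT\log L)$ in $\sigma$. Consequently,
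\[
\adeg(f\circ\g)\ge\min\{kL\cdot dLT,\ (L/2)\cdot c'dkT\log L\}=\Omega(dkLT\log L).\qedhere
\]
\end{proof}

\appendix

\section{Proofs of the Basic Lemmas}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:PP}]
We recall the argument of~\cite{PP26} in our normalization. Let $d=\adeg(g)$, let $\psi$ be a dual witness, and work with functions on the support of $\psi$. Put $\alpha=\sqrt{|\psi|}$ and $\alpha'=\sgn(\psi)\alpha$; both are unit vectors. Let $V_k=\{q\alpha:\deg q\le k\}$ and $V_{-1}=\{0\}$. Let $E_k$ be the orthogonal projector onto $V_k\cap V_{k-1}^\perp$. These projectors sum to the identity. Define $A=\sum_k\min\{k,d\}E_k$.

The operator $M_q$ of multiplication by $q$ is symmetric and maps $V_k$ into $V_{k+\deg q}$. Hence $E_kM_qE_l=0$ when $|k-l|>\deg q$. For any unit vector $v$, the distributions $\rho_\theta(x)=|(e^{\ii\theta A}v)_x|^2$ therefore have the first property.

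We have $A\alpha=0$, and $A\alpha'=d\alpha'$ because $\alpha'\perp V_{d-1}$. Thus
\[
\langle\alpha',(AM_g-M_gA)\alpha\rangle=d\langle\psi,g\rangle>d/3.
\]
Let $\kappa>d/3$ be the operator norm of $AM_g-M_gA$, and let $P_\pm$ project onto the coordinates where $g=\pm1$. Then $P_-AP_+$ has norm $\kappa/2$, so there are real unit vectors $u_\pm=P_\pm u_\pm$ with $P_\mp Au_\pm=(\kappa/2)u_\mp$. For $v=(u_-+\ii u_+)/\sqrt2$ we get, coordinatewise,
\[
\rho_0=\tfrac12(u_+^2+u_-^2),\qquad\rho_0'=2\operatorname{Re}(\bar v\cdot\ii Av)=\tfrac\kappa2(u_+^2-u_-^2).
\]
Hence $\rho_0\pm\rho_0'/\kappa=u_\pm^2$, which is the second property.
\end{proof}

The next two proofs share an estimate. Fix $R\ge3$ and define a complex measure $\pi_K$ on $\{1\}\cup\{|t|=R\}$ by
\[
\int\Gamma\,d\pi_K=\Gamma(1)-\frac1{2\pi\ii}\oint_{|t|=R}\frac{\Gamma(t)\,dt}{t^K(t-1)}.
\]
If $\Gamma(t)=\sum_k\gamma_kt^k$ has radius of convergence greater than $R$, expanding $1/(t-1)$ in powers of $1/t$ shows that $\int\Gamma\,d\pi_K=\sum_{k<K}\gamma_k$. Also, $t^{-r}d\pi_K=d\pi_{K+r}$. The part of $\pi_K$ on the circle has total variation at most $\frac32R^{-K}$. Suppose that $|\Phi(t_1,\dots,t_L)|\le2\prod_{j:t_j\ne1}C_j$ whenever each $t_j$ equals $1$ or has modulus $R$. Expanding the product measure then gives
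\begin{equation}\label{eq:contour}
\Bigl|\int\Phi\,d\pi_{K_1}\cdots d\pi_{K_L}-\Phi(1,\dots,1)\Bigr|\le2\Bigl(\prod_j\bigl(1+\tfrac32R^{-K_j}C_j\bigr)-1\Bigr).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Let $Q$ have degree $D$ and approximate $f\circ\g$ within $\epsilon$, so that $\|Q\|\le2$. Take $\kappa_i$ and $\rho_{i,\theta}$ from Lemma~\ref{lem:PP} for $g_i$. The multilinear polynomial
\[
P(\zeta)=\sum_xQ(x)\prod_i\bigl(\rho_{i,0}+\zeta_i\rho'_{i,0}/\kappa_i\bigr)(x_i)
\]
satisfies $\|P-f\|\le\epsilon$. For $z\in\pmo^n$, let $\Phi(t)=P(\zeta)$, where $\zeta_i=t_jz_i$ for $i\in I_j$. Then $p(z)=\int\Phi\,d\pi_{K_1}\cdots d\pi_{K_L}$ consists of the terms of $P$ that have degree less than $K_j$ in every class $j$.

To bound $\Phi(t)$, first sum over the blocks in classes with $t_j=1$. These sums are expectations, so they leave a polynomial of degree at most $D$ and norm at most $2$ in the other blocks. Let $T(\theta)$ be its expectation under the product of the $\rho_{i,\theta_i}$. By factoring each monomial over the blocks, we see that $T$ has total frequency at most $D$. Moreover, $|T|\le2$ for real $\theta$.

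As in~\cite{PP26}, let $\xi_i=2e^{\ii\Theta_i}$, where the $\Theta_i$ are independent with density $(1+\cos\Theta)/(2\pi)$ on $[0,2\pi]$. Then $\E\xi_i=1$ and $\E\xi_i^r=0$ for $r\ge2$, so $\E\varphi(\xi_is)=\varphi(0)+s\varphi'(0)$ for every entire function $\varphi$. It follows that $\Phi(t)=\E\,T((\xi_i\zeta_i/\kappa_i)_i)$. Since $|\xi_i\zeta_i/\kappa_i|\le6R/W_j$ for $i\in I_j$, Fact~\ref{fact:growth} allows us to use~\eqref{eq:contour} with $C_j=e^{6RD/W_j}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subst}]
For $i\in I_j$ and $k\ge0$, Fact~\ref{fact:reduction} gives a polynomial $q_{i,k}$ of degree $O((k+1)W_j)$ with $\|q_{i,k}-g_i\|\le\delta^{2k+2}$. Put $q_{i,-1}=0$. For an input $x$, define
\[
G_i(t)=\sum_{k\ge0}(q_{i,k}-q_{i,k-1})(x_i)\,t^k.
\]
The $k$th coefficient has modulus at most $2\delta^{2k}$. Thus $G_i(1)=g_i(x_i)$, and $|G_i(t)|\le3$ on the circle of radius $R=1/\delta$.

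Let $\Phi(t)=p(\zeta)$, where $\zeta_i=t_j^{-\ell}G_i(t_j)$ for $i\in I_j$, and put $Q(x)=\int\Phi\,d\pi_{K_1}\cdots d\pi_{K_L}$. This replaces each monomial $z_A$ of $p$ by a product over $j$. Its $j$th factor is the sum of the first $K_j+\ell|A\cap I_j|$ coefficients of $\prod_{i\in A\cap I_j}G_i(t)$. The coefficient of $t^k$ in that series has degree $O(W_j(k+|A\cap I_j|))$ in $x$. Hence $Q$ is a real polynomial of the stated degree.

To bound $\Phi(t)$, note that $\zeta_i=\pm1$ in the classes with $t_j=1$. In the other classes, $|\zeta_i|\le3\delta^\ell\le1$. The power series of $\arcsin$ then gives $\zeta_i=\sin\theta_i$ with $|\theta_i|\le\frac\pi2|\zeta_i|\le6\delta^\ell$. As a function of these $\theta_i$, the value $p(\zeta)$ is a trigonometric polynomial of total frequency at most $\sum_{j:t_j\ne1}N_j$, bounded by $2$ on real arguments. By Fact~\ref{fact:growth}, we may use~\eqref{eq:contour} with $C_j=e^{6\delta^\ell N_j}$. Finally, $\Phi(1,\dots,1)$ is within $\epsilon$ of $(f\circ\g)(x)$.
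\end{proof}

\section{Proofs of Lemmas for the Counter-Examples}\label{app:counter}

\subsection{The Hard Promise Problem}

\begin{proof}[Proof of Lemma~\ref{lem:promise}]
Let $u_i\in[-1,1]$ be the mean of the bits of $y_i$, and give it the same weight as those bits. Norms of polynomials in $u$ are taken as functions of $y$.

\medskip\noindent\emph{Step 1: one class.}
For an integer $t$, take $10t$ groups of $B=\lceil t^{1/4}\rceil$ blocks each. We construct a function $F:\pmo^{10tB}\to\{0,1\}$, a polynomial $H(y)$ with values in $[0,1]$, and a multilinear polynomial $\Psi(u)$. As $t\to\infty$ with $L$ fixed, they will satisfy:
\begin{enumerate}
\item[(1)] $F(\gamma,\dots,\gamma)=1-o(1)$;
\item[(2)] $\deg H=o(t)$ and $\|H-F\circ\MAJ_m\|=o(1)$;
\item[(3)] every monomial of $\Psi$ has degree in $(t,CLt]$, for an absolute constant $C$;
\item[(4)] $\|H\cdot(1-\Psi)\|=o(1)$.
\end{enumerate}
Let $F(z)=1$ exactly when $z$ has mean at least $m/L$ in every group. Property (1) is immediate when $(m,\gamma)=(L,1)$. When $(m,\gamma)=(1,2/L)$, Hoeffding's inequality bounds the failure probability by $10t\exp(-B/(2L^2))=o(1)$. In both cases,
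\begin{equation}\label{eq:means}
(F\circ\MAJ_m)(y)=1\quad\Longrightarrow\quad u\text{ has mean at least $1/L$ in every group.}
\end{equation}
The function $F\circ\MAJ_m$ is an $\AND$ of $10t$ functions of $mB$ bits each. It can be approximated within $1/t$ in degree $O(mB\sqrt t\log t)=o(t)$. An affine rescaling into $[0,1]$ gives $H$ and (2).

By Jackson's theorem, an $L$-Lipschitz function on $[-1,1]$ can be approximated within $0.02$ in degree $O(L)$. Apply this to $0.95\max\{-1,\min\{1,Lx\}\}$ and take the odd part of the approximation. Replace each power $x^r$ by the average of all multilinear monomials of degree $r$ in $B$ variables, and call the result $\beta$. On $[-1,1]^B$, that average differs from the $r$th power of the mean by at most $r^2/B$, as one sees by comparing sampling with and without replacement. Thus $\beta$ is multilinear, has degree $O(L)$, and has no constant term. For large $t$, we have $|\beta|\le1$ on $[-1,1]^B$, and $\beta\ge0.9$ at points of this set with mean at least $1/L$.

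Next we build a resilient function from a linear code, a standard connection~\cite{CGH85}. The Hamming ball $\mathcal B$ of radius $t$ about zero in $\F_2^{10t}$ has at most $2^{4.7t}$ points. By the Gilbert--Varshamov bound, some linear code $\mathcal C$ of distance greater than $t$ has size at least $2^{10t}/|\mathcal B|$, which is at least $2|\mathcal B|$ for $t\ge2$. So $\mathcal B$ meets at most half of the $|\mathcal C|$ cosets of $\mathcal C^\perp$. Let $\Xi$ equal $1$ on exactly half of the cosets, including all that meet $\mathcal B$, and $-1$ on the rest. Its Fourier support lies in $\mathcal C\setminus\{0\}$. As a function on $\pmo^{10t}$, it therefore has only monomials of degree greater than $t$, and it equals $1$ when at most $t$ coordinates are $-1$.

Let $\Psi=\Xi(\beta,\dots,\beta)$, with one copy of $\beta$ on each group. Then (3) holds and $|\Psi|\le1$. If $(F\circ\MAJ_m)(y)=1$, then by~\eqref{eq:means} the value $\Psi(u)$ is the expectation of $\Xi$ at $10t$ independent signs, each negative with probability at most $1/20$. Hence $\Psi(u)=1-o(1)$, uniformly over such $y$. At all other $y$, we have $H(y)=o(1)$. This proves (4).

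\medskip\noindent\emph{Step 2: choosing the classes.}
By equivalence of norms in finite dimension, there is a number $C_L$ such that every polynomial $q(\tau,s)$ of degree at most $L$ that is bounded by $1$ on $[-1/9,1/9]^2$ satisfies $|\partial_sq(\tau,0)|\le C_L$ for $\tau\in[0,1]$.

Class $j$ consists of new blocks carrying the objects $F_j,H_j,\Psi_j$ of Step~1 with $t=t_j$. We choose $t_1,\dots,t_L$ in this order. Let $\phi_j$ be obtained from $\Psi_1\cdots\Psi_{j-1}$ by deleting all monomials in $u$ of $\omega$-degree greater than $L$; in particular, $\phi_1=1$. It depends only on $t_1,\dots,t_{j-1}$. We can thus take $t_j$ so large that $\deg H_j\le t_j/L^2$ and each of
\[
1-F_j(\gamma,\dots,\gamma),\qquad\|H_j-F_j\circ\MAJ_m\|,\qquad C_L\|\phi_j\|\,\|H_j\cdot(1-\Psi_j)\|
\]
is at most $1/(10L)$. From now on, let $F=\prod_jF_j$ and $H=\prod_jH_j$. Then $F(\gamma,\dots,\gamma)\ge0.9$, $\|H-F\circ\MAJ_m\|\le0.1$, and $H$ has $\omega$-degree at most $1/L$.

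\medskip\noindent\emph{Step 3: the universal problem.}
Let $\mathcal P$ be the space of multilinear polynomials in $y$ of $\omega$-degree at most $(C+2)L$. Let $\mathcal G$ be the open set of those $Q\in\mathcal P$ for which $\|Q-F_Q\circ\MAJ_m\|<1/4$ for some $F_Q:\pmo^n\to\{0,1\}$. The function $F_Q$ is unique and is locally constant in $Q$. We claim that no polynomial $S(Q,\sigma)$, of degree at most $L$ in the coefficients of $Q$ and $\omega$-degree at most $L/2$ in $\sigma$, satisfies
\begin{equation}\label{eq:S}
|S(Q,\sigma)-F_Q(\gamma\sigma)|\le1/6\qquad(Q\in\mathcal G,\ \sigma\in\pmo^n).
\end{equation}

Suppose that $S$ exists. Write $Q^\sigma(y)=Q(\sigma_1y_1,\dots,\sigma_ny_n)$. For a multilinear polynomial $\phi(u)$ of $\omega$-degree at most $(C+1)L$, we have $H\phi\in\mathcal P$, and we define
\[
\Lambda(\phi)=\E_\sigma\int_0^1\frac{\partial}{\partial s}S\bigl(\tau H^\sigma+s(H\phi)^\sigma,\sigma\bigr)\Big|_{s=0}\,d\tau,
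\]
where $\sigma$ is uniform. This linear functional has three properties.

First, $|S(Q,\sigma)|\le1$ when $\|Q\|<1/4$, because then $F_Q=0$. As $\|H^\sigma\|\le1$, the definition of $C_L$ gives
\begin{equation}\label{eq:Lambda}
|\Lambda(\phi)|\le C_L\|H\phi\|.
\end{equation}

Second, since majority is odd, $H^\sigma$ lies in $\mathcal G$ and $F_{H^\sigma}(z)=F(\sigma_1z_1,\dots,\sigma_nz_n)$. Therefore
\[
\Lambda(1)=\E_\sigma\bigl[S(H^\sigma,\sigma)-S(0,\sigma)\bigr]\ge F(\gamma,\dots,\gamma)-1/3>1/2.
\]

Third, $\Lambda(u_A)=0$ whenever $u_A$ lies in the domain of $\Lambda$ and has $\omega$-degree greater than $L$. Indeed, $(Hu_A)^\sigma=\sigma_AH^\sigma u_A$, so $\Lambda(u_A)=\E_\sigma[\sigma_Ar(\sigma)]$ with
\[
r(\sigma)=\int_0^1\frac{\partial}{\partial s}S\bigl(\tau H^\sigma+sH^\sigma u_A,\sigma\bigr)\Big|_{s=0}\,d\tau.
\]
The coefficients of $H^\sigma$ and $H^\sigma u_A$ have $\omega$-degree at most $1/L$ in $\sigma$. Hence $r$ has $\omega$-degree at most $L\cdot(1/L)+L/2\le L$, and it is orthogonal to $\sigma_A$.

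We may thus extend $\Lambda$ linearly to all multilinear polynomials in $u$ by letting it vanish on every monomial of $\omega$-degree greater than $L$. By (3), the product $\Psi_1\cdots\Psi_L$ has only such monomials. The same is true of $(\Psi_1\cdots\Psi_{j-1}-\phi_j)(1-\Psi_j)$, whose two factors use disjoint variables. Consequently,
\[
\Lambda(1)=\Lambda(1-\Psi_1\cdots\Psi_L)=\sum_{j=1}^L\Lambda\bigl(\Psi_1\cdots\Psi_{j-1}(1-\Psi_j)\bigr)=\sum_{j=1}^L\Lambda\bigl(\phi_j\cdot(1-\Psi_j)\bigr).
\]
Each polynomial in the last sum has $\omega$-degree at most $(C+1)L$, so~\eqref{eq:Lambda} applies to it. By the choice of $t_j$, each term is at most $1/(10L)$. Thus $\Lambda(1)\le1/10$, and this contradiction proves the claim.

\medskip\noindent\emph{Step 4: discretization.}
Let $N=\nu!$ for an integer $\nu\ge2$. Assign $N$ bits of $b$ to each monomial of $\mathcal P$, and let its coefficient in $Q_b$ be twice their mean. Put $Z=\{b:Q_b\in\mathcal G\}$ and $F_b=F_{Q_b}$. Then $Z$ is nonempty and (a) holds.

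Suppose that (b) fails for every $\nu$. Minsky--Papert symmetrization~\cite{MP69}, applied within each set of $N$ bits, turns a polynomial in $b$ into a polynomial of no larger degree in the means. We obtain polynomials $S_\nu(Q,\sigma)$ that obey the degree bounds of Step~3 and satisfy~\eqref{eq:S} at every $Q\in\mathcal G$ of the form $Q_b$.

The coefficients of a member of $\mathcal G$ have modulus less than $2$, so every rational point of $\mathcal G$ has the form $Q_b$ for all large $\nu$. Since $\mathcal G$ is open and nonempty, a polynomial of degree at most $L$ is determined by its values at a fixed finite set of these points. The coefficients of the $S_\nu$ are therefore bounded, and a subsequence converges. Its limit satisfies~\eqref{eq:S} at all rational points of $\mathcal G$, and hence on $\mathcal G$. This contradicts Step~3, so (b) holds for some $\nu$.
\end{proof}

\subsection{Removing a Promise}

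\begin{proof}[Proof of Lemma~\ref{lem:encode}]
In this proof, bits are elements of $\F_2$, and implied constants may depend on $M$ and $\eta$. Let $\Phi$ be the multilinear polynomial over $\F_2$ whose zero set is $Z$. For a large integer $s$, put
\[
J=\lceil\log^3s\rceil,\qquad k=sJ,\qquad K=2Ms.
\]
Let $\F$ be a field of characteristic two and size $O(s)$ with distinct nonzero elements $\alpha_0,\dots,\alpha_{MK}$. Choose $c_e\in\F$ such that $r(0)=\sum_ec_er(\alpha_e)$ for all polynomials $r$ of degree at most $MK$. Field elements are stored as $\log_2|\F|$ bits.

\medskip\noindent\emph{The encoding.}
The string $a$ has a \emph{cell} for each $(i,j)\in[M]\times[J]$. The cell holds $s$ bits, whose sum we call $b_{ij}$, and field elements $r_{ij}(e)$ for $0\le e\le MK$. It is \emph{consistent} if some polynomial of degree at most $K$ takes the value $b_{ij}$ at $0$ and $r_{ij}(e)$ at each $\alpha_e$. Define $b(a)_i=\sum_jb_{ij}$, a parity of $k$ bits. If all cells are consistent, then, because $\deg\Phi\le M$,
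\begin{equation}\label{eq:sum}
\Phi(b(a))=\sum_ec_e\,\Phi\Bigl(\sum_jr_{1j}(e),\dots,\sum_jr_{Mj}(e)\Bigr).
\end{equation}
Expand the right side into $O(sJ^M)$ \emph{terms}, each a constant times a product of at most $M$ stored field elements. Pad with zero terms and assign one term to each vertex of a hypercube graph with $N=O(sJ^M)$ vertices.

The rest of $a$ consists of one label in $\F$ for each edge of this graph. A vertex is \emph{consistent} if its term equals the sum of the labels of its edges. Let $\widehat Z$ be the set of strings in which all cells and vertices are consistent. On a connected graph in characteristic two, labels with prescribed sums at the vertices exist if and only if the prescribed values add up to zero. Together with~\eqref{eq:sum}, this proves (a).

\medskip\noindent\emph{Checking the encoding.}
Membership in $\widehat Z$ is the conjunction of $MJ$ conditions on $O(s\log s)$ bits each and $N$ conditions on $O(\log^2s)$ bits each. Approximate the two conjunctions separately and multiply. This achieves error $\eta$ in degree
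\[
O\bigl(\sqrt J\,s\log s+\sqrt N\log^2s\bigr)=O(s\log^{5/2}s),
\]
which is at most $k$ for large $s$. This proves (b).

\medskip\noindent\emph{The distributions.}
To sample $\mu_b$, choose the $b_{ij}$ uniformly subject to $\sum_jb_{ij}=b_i$. Fill the cells independently, each uniformly among its consistent contents with the given $b_{ij}$. Then choose the edge labels uniformly subject to consistency of all vertices.

Consider a monomial of degree $D$ in $a$. Let $D_0$ of its variables be among the bits that define the $b_{ij}$, and let $\mathcal E$ be the set of edges whose labels it touches. Delete $\mathcal E$ from the graph and fix a largest component. Every other component $U$ has at most $N/2$ vertices. By the edge-isoperimetric inequality for the hypercube, it has at least $|U|$ boundary edges, all in $\mathcal E$. These other components thus contain at most $2|\mathcal E|$ vertices in total.

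Given the cells, the labels on $\mathcal E$ are uniform on an affine space, defined by one equation per component: the labels on its boundary must add up to the sum of its terms. Since all terms add up to zero, the equation of the largest component follows from the others. The distribution of these labels therefore depends on at most $2|\mathcal E|$ terms. It follows that the conditional expectation of the monomial given the cells is a fixed function, not depending on $b$, of the $D_0$ bits and of a fixed set of at most $2M(D-D_0)$ field elements in the cells.

Call a cell \emph{open} if these variables include all its $s$ bits or more than $K$ of its field elements. The number of open cells is at most
\[
D_0/s+2M(D-D_0)/K=D/s.
\]
In any other cell, the selected variables are uniform and independent, whatever the value of $b_{ij}$. So the conditional expectation given all the $b_{ij}$ depends only on those in open cells. Their joint distribution depends on $b_i$ only if all $J$ cells $(i,j)$ are open, which happens for at most $D/(sJ)=D/k$ indices $i$. The expectation of the monomial is thus a function of at most $D/k$ bits of $b$. Linearity gives (c).
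\end{proof}

\subsection{The Inner Function}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
Put $t=\lfloor\log_{22}(L/2)\rfloor\ge1$ and $I=\{t+1,\dots,2t\}$. For $b\in\pmo^{4t}$, let $x(b)=\frac12\sum_ib_i$. Apply Lemma~\ref{lem:encode} to $Z=\{b:|x(b)|\in I\}$ with $\eta=1/7$. Define $h(a)=\sgn x(b(a))$ on $\widehat Z$ and $h(a)=-1$ elsewhere. The polynomial
\[
V(a)\Bigl(1+\frac{2x(b(a))}{3t}\Bigr)-1
\]
has degree at most $2k$ and approximates $h$ within $2/3$. Hence $\adeg(h)=O(k)$.

Define an odd function $\psi$ on $I\cup(-I)$ by
\[
\psi(i)=\frac1{i\prod_{j\in I\setminus\{i\}}(i^2-j^2)}\qquad(i\in I).
\]
The sum $\sum_{i\in I}i\,\psi(i)\varphi(i^2)$ is a divided difference of $\varphi$. For smooth $\varphi$, it equals $\varphi^{(t-1)}(\xi)/(t-1)!$ for some $\xi\in[t^2,4t^2]$. Taking $\varphi$ to be a polynomial of degree at most $t-2$, and using that $\psi$ is odd, we see that $\psi$ is orthogonal to all polynomials in $x$ of degree at most $2t-2$. Taking $\varphi(\xi)=\xi^{-1/2}$ gives
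\[
\Bigl|\sum_{i\in I}\psi(i)\Bigr|\ge\Bigl|\binom{-1/2}{t-1}\Bigr|(2t)^{1-2t}\ge2^{1-t}(2t)^{1-2t}.
\]
On the other hand,
\[
\sum_{i\in I}|\psi(i)|\le\sum_{i\in I}\frac1{t\,(2t)^{t-1}(i-t-1)!\,(2t-i)!}=\frac{t^{1-t}}{t!}\le e^tt^{1-2t}.
\]
We can therefore rescale $\psi$ so that $\sum_x|\psi(x)|=1$ and
\[
\gamma_0:=\sum_x\psi(x)\sgn x\ge(8e)^{-t}\ge22^{-t}\ge2/L.
\]

To sample $\lambda_{\pm1}$, draw $x$ from the distribution $|\psi|\pm\frac2{L\gamma_0}\psi$, then a uniform $b$ with $x(b)=x$, and then $a\sim\mu_b$. Since $|\psi|$ is even, $\E_{\lambda_{\pm1}}h=\pm2/L$. By Lemma~\ref{lem:encode}(c) and symmetrization, a polynomial in $a$ of degree less than $(2t-1)k$ averages to a polynomial in $x$ of degree at most $2t-2$. The two distributions therefore agree below degree $(2t-1)k=\Omega(\adeg(h)\log L)$.
\end{proof}

\end{document}
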